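# Sharp restrictions on transversal non-Clifford gates and evading them with noncommuting checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transversal gates with fine phases are useful for fault-tolerant computation and for sensing, but they appear to require large checks. A stabilizer code of distance $d\ge3$ with a transversal gate at level $D$ of the Clifford hierarchy is known to need one check of weight at least $2^D$. Here we prove that, for $D\ge3$, such a code has an entire logical operator whose single-qubit factors are invisible to all lighter checks. At least $\max\{d-1,D+1\}$ heavy checks are therefore needed, and their syndromes cannot be inferred from logical or gauge measurements of weight below $2^D-1$. Reed–Muller codes attain these bounds, which also hold for subsystem codes. We then show that a nontrivial transversal rotation by $\theta$ requires checks of weight at least $\pi/\theta$ on any error-detecting code, stabilizer or not. This is sharp and improves the known bound $\Omega(1/(n\theta^2))$. Finally, no bound in terms of $D$ holds for noncommuting checks. We construct exact codes of arbitrarily large distance, with check weight 14 and a constant spectral gap, that have transversal gates of order $2^D$ for every $D$.

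## I. Introduction

Transversal gates act on each physical qubit separately, so they cannot spread errors within a code block. No error-detecting code has a universal set of them [2]. For stabilizer codes, the reachable level of the Clifford hierarchy is further limited by geometry [3,4] and by the disjointness of logical operators [5]. It is natural to ask what a transversal gate costs in check weight, since this weight controls the difficulty of syndrome extraction. The same question arises in *transversal sensing*, where a weak uniform signal acts as a logical gate.

Cedillo Vayson de Pradenne, Kannan, Putterman and Cotler [1] proved two such bounds for $n$-qubit stabilizer codes of distance $d\ge3$. A transversal gate at level $D$ requires a check of weight at least $2^D$. A transversal rotation by $\theta$ whose logical action is far from trivial requires a check of weight $\Omega(1/(n\theta^2))$, and this check is *irreducible*: its syndrome cannot be assembled from lighter stabilizers and logical operators. They asked whether the checks forced by the first bound are also irreducible. They also asked whether similar constraints hold for subsystem, nonstabilizer and approximate codes.

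Related work leaves these questions open. Hsin and Zhu [6] obtain the $2^D$ bound for diagonal gates on CSS codes that detect single $Z$ errors. They reach check weight six by replacing the transversal gate with a circuit whose depth depends on $D$. For general codes, Refs. [7,8] bound rotation angles in terms of length and distance, but not check weight. Nonadditive codes with transversal gates of large order are known [9,10], without a constant bound on their check weight.

In this work we strengthen both bounds of Ref. [1] and address each of its questions. The level bound is irreducible, holds for subsystem codes, and applies to a number of checks that grows with the distance. The angle bound can be made independent of $n$, with optimal constants, and holds for arbitrary codes. The level bound fails completely for nonstabilizer codes with noncommuting checks.

## II. Results

### A. Definitions and notation

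*Clifford hierarchy* — We ignore global phases of gates. Let $\mathsf C_1$ be the Pauli group, and let $\mathsf C_D$ consist of the unitaries that conjugate every Pauli into $\mathsf C_{D-1}$. Each level is invariant under Clifford conjugation. A gate in $\mathsf C_D\setminus\mathsf C_{D-1}$ is *genuinely level $D$*; an example is $T_D:=\mathrm{diag}(1,e^{2\pi i/2^D})$.

*Codes and gates* — A code is a subspace $\mathcal C\cong\mathcal L\otimes\mathcal F$ with projector $\Pi$ and encoding isometry $V$. Here $\mathcal L$ is the logical system and $\mathcal F$ is a gauge system, which is trivial for a *subspace code*. A unitary $U$ *induces* $\overline U$ if it preserves $\mathcal C$ and acts there as $\overline U\otimes U_{\mathcal F}$. We write $s(\overline U):=\inf_{z\in\mathbb C}\|\overline U-zI\|$, using the operator norm.

*Stabilizer codes* — This term includes subsystem codes [11], with gauge group $\mathcal G$ and stabilizer group $S$. The normalizer $\mathcal N(S)$ consists of the Paulis commuting with $S$. Its elements outside $\mathcal G$ are the *nontrivial logical operators*, and the distance $d$ is their least weight. An element of $\mathcal N(S)$ is *bare* if it commutes with $\mathcal G$. Bare operators act as $\overline P\otimes I$, and every logical Pauli $\overline P$ arises in this way. For a subspace code, $\mathcal G=S$ up to phases and all of $\mathcal N(S)$ is bare.

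**Definition 1 (Stabilizer check weights).** Let $\mathcal N_{\le L}(S)$ be the group generated by the elements of $\mathcal N(S)$ of weight at most $L$. Following Ref. [1], $\lambda_S$ is the least $L$ such that $S$ is generated by checks of weight at most $L$, and $\lambda_S^{\mathcal N}$ is the least $L$ with $S\subseteq\mathcal N_{\le L}(S)$. The gauge weight $\lambda_{\mathcal G}$ is defined like $\lambda_S$, with $\mathcal G$ in place of $S$.

Since $S\subseteq\mathcal G\subseteq\mathcal N(S)$, we have $\lambda_S^{\mathcal N}\le\min\{\lambda_S,\lambda_{\mathcal G}\}$.

**Definition 2 (General check weights).** For any code, $\lambda(\mathcal C)$ is the least $L$ such that $\mathcal C$ is the ground space of a sum of Hermitian terms, each acting on at most $L$ sites. Likewise, $\lambda^{\mathcal N}(\mathcal C)$ is the least $L$ such that $\Pi$ lies in the algebra generated by the operators that commute with $\Pi$ and act on at most $L$ sites.

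The terms may be noncommuting or frustrated, and a site may belong to any number of them. For stabilizer codes, $\lambda(\mathcal C)\le\lambda_S$ and $\lambda^{\mathcal N}(\mathcal C)\le\lambda_S^{\mathcal N}$.

*Approximate detection* — The *detection error* of a code is

$$\eta:=\max_A\min_B\|V^\dagger AV-I_{\mathcal L}\otimes B\|,$$

where $A$ is a Hermitian single-site operator with $\|A\|\le1$ and $B$ is Hermitian. Exact codes of distance at least two have $\eta=0$.

### B. Restrictions on transversal non-Clifford gates

Our first result describes what the light checks fail to detect.

**Theorem 1 (Undetected logical operator).** *Let $D\ge3$. Suppose $U=\bigotimes_{j=1}^nU_j$, with $U_j\in\mathrm U(2)$, induces $\overline U\notin\mathsf C_{D-1}$ on a subspace or subsystem stabilizer code of distance $d\ge2$. Then there are a set $J\subseteq[n]$ and a nonidentity Pauli $\sigma_j$ on each qubit $j\in J$ such that:*

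1. *some product of the $\sigma_j$ is a nontrivial logical operator;*
2. *every stabilizer anticommutes with none of the $\sigma_j$ or with at least $2^D$ of them;*
3. *if $d\ge3$, every bare element of $\mathcal N_{\le2^D-2}(S)$ commutes with all the $\sigma_j$.*

Item 3 is the irreducibility statement asked for in Ref. [1]. Item 1 shows that the undetected errors suffice to corrupt the encoded information.

**Corollary 1.** *Under these hypotheses, every generating set of $S$ contains at least $d-1$ checks of weight at least $2^D$. If $d\ge3$, it contains at least $D+1$ such checks, and*

$$\lambda_{\mathcal G}\ge\lambda_S^{\mathcal N}\ge2^D-1. \tag{1}$$

The $[[2^{D+1}-1,1,3]]$ Reed–Muller code has a transversal $T_D$ gate [12]. Its stabilizer is generated by weight-four $Z$ checks and exactly $D+1$ $X$ checks of weight $2^D$. Each $X$ check is a product of two logical $X$ operators of weight $2^D-1$. The count $D+1$ and the bound on $\lambda_S^{\mathcal N}$ are thus attained, and the bound on $\lambda_{\mathcal G}$ is within one of optimal.

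The $[[2^D,D,2]]$ code [13] has a transversal level-$D$ gate and needs only one heavy check. That check is a product of two logical operators of weight $2^{D-1}$, so item 3 does require $d\ge3$. Gauge color codes [14] are consistent with Eq. (1): their non-Clifford gate preserves only a gauge-fixed subcode, to which the theorem then applies.

Theorem 1 also limits how rarely the heavy checks can be measured. Take a subspace code with $d\ge3$, and let each qubit in $J$ dephase along $\sigma_j$ at rate $\gamma$. Suppose we measure only normalizer elements of weight below $2^D-1$, with Pauli feedback. The errors commute with these operations up to phases, so they can be moved to the end. After time $T$, the noise is within $ne^{-2\gamma T}$ in diamond norm of complete dephasing on $J$. Complete dephasing makes two states related by the logical operator of item 1 indistinguishable. The memory time is therefore $O(\gamma^{-1}\log n)$, whatever the distance.

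We also record a consequence that does not depend on a choice of logical basis.

**Corollary 2.** *On a stabilizer code with $d\ge2$, every transversal logical gate has order at most $12\max\{4,\lambda_S\}$, up to phase.*

### C. Restrictions on small-angle rotations and transversal sensing

When the physical rotations are small, no stabilizer structure is needed.

**Theorem 2 (Sharp angle bound).** *Let $\mathcal C$ be any code on $n$ finite-dimensional sites, with detection error $\eta$. Let $U=\bigotimes_je^{-iG_j}$, with $G_j$ Hermitian and $\|G_j\|\le\theta$. If $U$ induces $\overline U$ and $s(\overline U)>n\theta\eta$, then*

$$\lambda(\mathcal C)\ge\frac{\pi}{\theta},\qquad\lambda^{\mathcal N}(\mathcal C)\ge\frac{\pi}{2\theta}. \tag{2}$$

*For an exact code with $d\ge2$, Eq. (2) holds whenever $\overline U$ is not a scalar.*

The proof uses a folklore principle: a few-body Hamiltonian with a fine enough discrete rotation symmetry has the full continuous symmetry. The Eastin–Knill argument [2] then applies.

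The bound of Ref. [1] is $s^2/(n\theta^2)$, with $s=s(\overline U)$. Since $s\le\min\{1,n\theta\}$, it never exceeds $1/\theta$, so Eq. (2) is always stronger.

Both constants are optimal. Consider the Shor code with an odd number $r\ge3$ of blocks of $m\ge3$ qubits, with $ZZ$ checks inside blocks and $X^{\otimes2m}$ checks on adjacent blocks. For $\theta=\pi/(2m)$, the gate $e^{-i\theta\sum_jZ_j}$ acts as one $Z$ per block, which is a nontrivial logical operator. The checks have weight at most $2m=\pi/\theta$. Each $X$ check is a product of two normalizer elements of weight $m=\pi/(2\theta)$.

The hypothesis on $\eta$ is optimal up to a factor $\pi/2$. Take the span of the Dicke states of Hamming weights $0$ and $M\ge2$, an approximate code of the type studied in Refs. [15,16]. It is the ground space of the four-body Hamiltonian $\sum_{i<j}(I-\mathrm{SWAP}_{ij})+\hat w^2(\hat w-M)^2$, where $\hat w$ is the Hamming weight, and it has $\eta=M/n$. The $Z$ rotation by $\theta=\pi/(2M)$ gives $s(\overline U)=1$ and $n\theta\eta=\pi/2$.

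The syndrome irreducibility theorem of Ref. [1] improves in the same way.

**Theorem 3 (Small-angle irreducibility).** *Let $\sigma_j$ be a nonidentity Pauli on qubit $j$, and let $\theta>0$. Suppose $e^{-i\theta\sum_j\sigma_j}$ induces a nonscalar gate on a subspace stabilizer code with $d\ge2$. Then there is a set $J\subseteq[n]$ such that:*

1. *some product of the $\sigma_j$ with $j\in J$ is a nontrivial logical operator;*
2. *every stabilizer anticommutes with none of these $\sigma_j$ or with at least $\pi/\theta$ of them;*
3. *for $L<\pi/(2\theta)$, all of them commute with $\mathcal N_{\le L}(S)$.*

In transversal sensing, two frequencies separated by $2\epsilon$ produce a relative rotation $\theta=2\epsilon T$ after time $T$. If this rotation is a nontrivial logical gate of an error-detecting code, then

$$T\ge\max\left\{\frac{\pi}{2\epsilon\,\lambda(\mathcal C)},\ \frac{\pi}{4\epsilon\,\lambda^{\mathcal N}(\mathcal C)}\right\}. \tag{3}$$

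Reference [1] obtained $T=\Omega\big(1/(\epsilon\sqrt{n\lambda_S^{\mathcal N}})\big)$. By Eq. (3), adding sensors at bounded check weight cannot make the interrogation time arbitrarily short. A time $O(1/(\epsilon n^\alpha))$ needs checks of weight $\Omega(n^\alpha)$ for every $\alpha>0$, compared with the earlier $\Omega(n^{2\alpha-1})$. The Shor codes above attain this exponent for $0<\alpha\le1$.

### D. Evading the level bound with noncommuting checks

One might expect Corollary 2, like Theorem 2, to extend to all codes. It does not, even with geometric locality and a spectral gap.

**Theorem 4 (Unbounded order at constant check weight).** *For all integers $D\ge1$ and $\ell\ge3$, there is an exact code with $n=7D\ell^2$ physical qubits, $2D$ logical qubits and distance at least $\ell/7$, with the following properties.*

1. *It is the common kernel of projectors acting on at most 14 qubits each, and every qubit lies in at most six of them.*
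2. *These projectors are geometrically local in three dimensions, and their sum has spectral gap at least $1/1920$.*
3. *A tensor product of single-qubit phase gates induces $T_D\otimes T_{D-1}\otimes\cdots\otimes T_1\otimes I$, which is genuinely level $D$ and has order $2^D$.*

For $\ell=15$, the code corrects one error and has a transversal gate of order $2^{\Omega(n)}$. For $\ell=D$, the distance and the level both grow as $\Omega(n^{1/3})$. By Corollary 2, a stabilizer code needs checks of weight $\Omega(2^D)$ for a gate of this order. Theorem 2 is respected, because some physical factors are $Z$ gates.

The construction starts from the $\mathbb Z_{2^D}$ toric code [17], whose checks act on $4D$ qubits. We store each qudit redundantly as a sum of two binary numbers, as in carry-free arithmetic [18]. An increment then no longer needs a long carry chain, and Gauss's law is verified one digit at a time. The ground states are uniform superpositions of Rokhsar–Kivelson type [19]. We bound the gap with Nachtergaele's martingale method [20].

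Related mechanisms appear in rotor codes with torsion [21], infinite-component Chern–Simons theories [22] and models with exponential symmetries [23]. Carry bits are used to write Gauss's law on qubits in Ref. [24], and noncommuting local checks give approximate codes in Ref. [25]. What is new here, to our knowledge, is an exact qubit code whose check weight and gap are uniform in the order of its transversal gate.

## III. Discussion

The two restrictions of Ref. [1] have different ranges of validity. The angle bound follows from locality alone and holds for every code. The level bound depends on Pauli structure. For subspace and subsystem stabilizer codes it leaves a whole logical operator unprotected by light measurements, while for gapped noncommuting checks it fails.

Commuting nonstabilizer checks remain open. The $\mathbb Z_{2^D}$ toric code shows that weight $4D$ suffices for them, but we do not know whether constant weight does. We also do not know whether Theorem 4 can be realized with one logical qubit, or whether its codes have a threshold. Theorem 2 allows approximate error detection but assumes that the gate preserves the codespace exactly. Finally, we do not change the general metrological no-go theorem of Ref. [1] for signal-aligned noise.

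# Supplemental Material

## S1. Proofs of Theorem 1 and its corollaries

We reduce the gate to a Clifford layer times a diagonal layer and, as in Ref. [1], constrain the diagonal angles by finite differences. A halving argument then replaces the dyadic normal form and the descent used there. It works inside the support of one check, so it tells us which qubits that check can detect.

### A. Preliminary results

The first lemma is essentially due to Refs. [26,27]. We prove it in the form needed for subsystem codes.

**Lemma 1 (Normal form).** *Suppose a transversal gate induces $\overline U$ on a stabilizer code with $d\ge2$. After a local Clifford change of basis, $\overline U$ is induced by a gate $\Gamma W$, where $\Gamma=\bigotimes_j\Gamma_j$ is Clifford and*

$$W=\bigotimes_j\mathrm{diag}(1,e^{2\pi it_j}),\qquad t_j\in\mathbb R.$$

*On each qubit, either $t_j=0$ or $\Gamma_j\in\{I,X\}$.*

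*Proof.* If no stabilizer acts on qubit $j$, then $d\ge2$ puts every Pauli on $j$ in $\mathcal G$. Replacing $U_j$ by $I$ changes only $U_{\mathcal F}$.

Otherwise, let $R$ be minimal among the supports of stabilizers that act on $j$. Let $S_R$ be the group of stabilizers supported in $R$. The restriction $U_R$ commutes with $\mathrm{Tr}_{R^c}\Pi\propto\sum_{P\in S_R}P$. It therefore commutes with the part of this sum that is traceless on $j$. Call that part $M$. By minimality, every term of $M$ has support exactly $R$.

Suppose all terms of $M$ act on $j$ by the same Pauli $\sigma$. Then $M=\sigma\otimes M'$ with $M'\ne0$, so $U_j\sigma U_j^\dagger=\pm\sigma$. In a basis where $\sigma=Z$, the factor $U_j$ is diagonal or is $X$ times a diagonal gate.

Suppose instead that two terms $P_1,P_2$ differ on $j$, and put $P_3=P_1P_2$. All three have support $R$, so they act as three distinct nonidentity Paulis on each qubit of $R$. If $Q\in S_R$ is trivial on $j$, then each $QP_k$ also has support $R$, which forces $Q=I$. Hence $M=P_1+P_2+P_3$. Since $P_1$ and $P_2$ commute, $|R|$ is even.

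If $|R|=2$, every codeword contains the same Bell state on $R$. Then $U_R$ acts as a phase and can be replaced by $I$.

If $|R|\ge4$, take $i\in R\setminus\{j\}$ and a traceless operator $A$ on $j$. The operator Schmidt rank of $\mathrm{Tr}_j(AM)$, across the cut between $i$ and $R\setminus\{i,j\}$, equals the number of nonzero Pauli coefficients of $A$. This rank is unchanged by $A\mapsto U_jAU_j^\dagger$. So $U_j$ is Clifford. ∎

The next lemma is the usual commutator induction [3,4].

**Lemma 2.** *Let $\mathcal F_1\subseteq\mathcal F$ be a nonzero subspace. If $A=\bigotimes_jA_j$, with all $A_j\in\mathsf C_m$, acts on $\mathcal L\otimes\mathcal F_1$ as $\overline A\otimes I$, then $\overline A\in\mathsf C_m$.*

*Proof.* For $m=1$, $A$ is a Pauli that maps a nonzero codeword into $\mathcal C$. It lies in $\mathcal N(S)$, so $\overline A$ is a Pauli. For $m>1$ and bare $P$, the factors of $APA^\dagger$ lie in $\mathsf C_{m-1}$. This operator acts on $\mathcal L\otimes\mathcal F_1$ as $\overline A\,\overline P\,\overline A^\dagger\otimes I$, and induction applies. ∎

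### B. Constraints on the diagonal angles

We identify binary vectors with their supports and write $*$ for the entrywise product. For a Pauli $P\propto X(x)Z(z)$, put $x(P)=x$. Let

$$C_X\subseteq K_0\subseteq K\subseteq\mathbb F_2^n$$

be the spaces of $X$-parts of stabilizers, bare operators and normalizer elements, respectively. Symplectic duality gives

$$C_X^\perp=\{z:Z(z)\in\mathcal N(S)\},\qquad K_0^\perp=\{z:Z(z)\in\mathcal G\},\qquad K^\perp=\{z:\pm Z(z)\in S\}.$$

The diagonal stabilizers restrict the computational-basis support of $\mathcal C$ to a coset of $K$. Conjugating the code and the gate by an $X$-type Pauli, we assume this coset is $K$ itself. The form in Lemma 1 is preserved.

Call two qubits equivalent if every vector of $K_0$ agrees on them. Discard the qubits on which all of $K_0$ vanishes, and call the remaining equivalence classes simply *classes*. The distance gives two facts.

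- **(F1)** If $d\ge2$, each class is contained in some $b\in C_X$. Indeed, a qubit $j$ in a class has $Z_j\notin\mathcal G$, hence $Z_j\notin\mathcal N(S)$.
- **(F2)** If $d\ge3$, any two classes are separated by some $b\in C_X$. This is the same argument applied to $Z_iZ_j$.

For a class $v$ and a vector $g$, define the real numbers

$$\tau_v:=\sum_{j\in v}t_j,\qquad\tau_v(g):=\sum_{j\in v\cap g}t_j.$$

Let $\phi(x):=\sum_jt_jx_j$ and $\Delta_\alpha\phi(x):=\phi(x+\alpha)-\phi(x)$, with $x+\alpha$ taken modulo two. The identities $\Delta_\alpha x_j=\alpha_j(-1)^{x_j}$ and $\Delta_\alpha(-1)^{x_j}=-2\alpha_j(-1)^{x_j}$ give

$$\Delta_{\alpha_1}\cdots\Delta_{\alpha_m}\phi(x)=(-2)^{m-1}\sum_{j\in\alpha_1*\cdots*\alpha_m}t_j(-1)^{x_j}. \tag{S1}$$

**Lemma 3 (Integrality).** *For $m\ge3$, $b\in C_X$ and $\alpha_2,\dots,\alpha_m\in K$,*

$$2^{m-1}\sum_{j\in b*\alpha_2*\cdots*\alpha_m}t_j\in\mathbb Z. \tag{S2}$$

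*Proof.* Expand $\Pi=|S|^{-1}\sum_{P\in S}P$. The entry $\langle x+b|\Pi|x\rangle$ is nonzero exactly when $x\in K$ and $b\in C_X$. It then equals $\epsilon_b(-1)^{z_b\cdot x}$, where $\epsilon_b\ne0$ and $z_b$ is the $Z$-part of a stabilizer with $X$-part $b$.

The operator $W\Pi W^\dagger=\Gamma^\dagger\Pi\Gamma$ is also a stabilizer projector, and it has the same zero pattern. Its entries have the same form, with constants $\epsilon_b'$ and $z_b'$. Dividing the entries gives

$$e^{2\pi i\Delta_b\phi(x)}=(\epsilon_b'/\epsilon_b)(-1)^{(z_b+z_b')\cdot x},\qquad x\in K.$$

Modulo one, a further difference along $K$ makes $\Delta_b\phi$ constant, and a second one makes it zero. Now use Eq. (S1) at $x=0$. ∎

**Lemma 4 (Isolation).** *Let $m\ge3$, $b\in C_X$ and $g\in K$, and let $E\subseteq K$ be a subspace. Partition $b*g$ into cells, with two qubits in the same cell if every vector of $E$ agrees on them. Call a cell bad if the sum of the $t_j$ over it is not in $2^{1-m}\mathbb Z$. Then the number of bad cells is zero or at least $2^{m-1}$. If $g=b$, it is zero or at least $2^m$.*

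*Proof.* Suppose the number is positive and below $2^{m-1}$. While two or more bad cells remain, choose $\alpha\in E$ that is nonconstant on them. The vectors $\alpha$ and $\alpha+b$ lie in $K$ and are complementary on $b$. One of them contains at least one, and at most half, of the remaining bad cells. Keep only the cells in that vector.

After at most $m-2$ steps, one bad cell remains. Padding with copies of $b$, we obtain $\alpha_3,\dots,\alpha_m\in K$ such that $b*g*\alpha_3*\cdots*\alpha_m$ is a union of cells, exactly one of which is bad. This contradicts Eq. (S2).

If $g=b$, the factor $g$ is redundant, and there is room for $m-1$ halving steps. ∎

### C. Proof of Theorem 1

Choose one qubit $j_v$ in each class $v$, and define

$$J:=\{j_v:2^{D-1}\tau_v\notin\mathbb Z\},\qquad\sigma_j:=Z_j.$$

A Pauli $P$ anticommutes with $\sigma_j$ exactly when $j\in x(P)$.

*Item 2.* Apply Lemma 4 with $m=D$, $g=b$ and $E=K_0$. The cells are the classes contained in $b$, and the bad cells are those represented in $J$. Thus $|b\cap J|$ is zero or at least $2^D$.

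*Item 1.* Suppose no product of the $\sigma_j$ is a nontrivial logical operator. Then every $z\in C_X^\perp$ supported in $J$ lies in $K_0^\perp$. Taking duals inside $\mathbb F_2^J$ gives $K_0|_J=C_X|_J$. Hence every logical Pauli has a bare representative $P$ whose $X$-part avoids $J$. This is a form of the cleaning lemma [28].

Let $\mathcal C_0\subseteq\mathcal C$ be the subspace fixed by all $Z(z)$ with $z\in K_0^\perp$. These are gauge operators, so $\mathcal C_0=\mathcal L\otimes\mathcal F_0$. It contains $\Pi|0^n\rangle\ne0$, and its states are supported on $K_0$. On $\mathcal C_0$, the gate $W$ therefore agrees with

$$W_0:=\prod_v\mathrm{diag}(1,e^{2\pi i\tau_v})_{j_v}. \tag{S3}$$

Put $U_0:=\Gamma W_0$. The operator $U_0PU_0^\dagger$ acts on $\mathcal L\otimes U_{\mathcal F}\mathcal F_0$ as $\overline U\,\overline P\,\overline U^\dagger\otimes I$.

On $J$, the factors of $P$ commute with $W_0$, so the factors of $U_0PU_0^\dagger$ are Paulis. Outside $J$, the factors of $W_0$ are powers of $T_{D-1}$, so the factors of $U_0PU_0^\dagger$ lie in $\mathsf C_{D-2}$. Lemma 2 gives $\overline U\,\overline P\,\overline U^\dagger\in\mathsf C_{D-2}$ for every $\overline P$. Thus $\overline U\in\mathsf C_{D-1}$, a contradiction.

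*Item 3.* Assume $d\ge3$, and let $g\in K$ have weight at most $2^D-2$. We claim that, for every class $v$ and every $h\in K$,

$$2^{D-1}\tau_v(g)\in\mathbb Z,\qquad2^D\tau_v(g*h)\in\mathbb Z. \tag{S4}$$

Let $A$ be the set of classes for which the first relation fails, and suppose it is nonempty. Each class in $A$ meets $g$, so $|A|\le2^D-2$. Restrict $C_X$ to one qubit from each of these classes. By (F1) and (F2), this gives a binary code of dimension $\rho\ge1$ whose coordinates are distinct nonzero linear functionals.

If $\rho<D$, every word of this code has weight at most $2^{\rho-1}<2^{D-1}$. If $\rho\ge D$, the mean weight of its nonzero words is

$$|A|\,\frac{2^{\rho-1}}{2^\rho-1}\le(2^D-2)\,\frac{2^{D-1}}{2^D-1}<2^{D-1}.$$

In either case, some $b\in C_X$ contains at least one and fewer than $2^{D-1}$ of the classes in $A$. This contradicts Lemma 4 with $m=D$ and $E=K_0$.

For the second relation, choose $b\in C_X$ containing $v$, and apply Lemma 4 with $m=D+1$ and $E=K$. There are fewer than $2^D$ cells, so none is bad. The set $v\cap g\cap h$ is a union of cells. This proves Eq. (S4).

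Next, observe that

$$\tau_v(h+g)=\tau_v(h)+\tau_v(g)-2\tau_v(g*h).$$

By Eq. (S4) and induction, $2^{D-1}\tau_v(h)\in\mathbb Z$ whenever $h$ is a sum of vectors of $K$ of weight at most $2^D-2$. This includes $h=x(Q)$ for every $Q\in\mathcal N_{\le2^D-2}(S)$.

If $Q$ is bare, then $h\in K_0$, so $h$ either contains $v$ or avoids it. If $h$ contains $v$, then $\tau_v=\tau_v(h)$, and so $j_v\notin J$. Thus $h$ avoids $J$. ∎

### D. Proofs of the corollaries

*Proof of Corollary 1.* The map $P\mapsto x(P)|_J$ sends $S$ onto $C_X|_J$. By item 2, it kills every stabilizer of weight below $2^D$. Every generating set thus contains at least $r:=\dim C_X|_J$ checks of weight at least $2^D$.

Choose a minimal $z\subseteq J$ for which $Z(z)$ is a nontrivial logical operator. If a nonempty proper subset $z'\subset z$ lay in $C_X^\perp$, then $z'$ or $z+z'$ would be a smaller such set. So $z$ is the only nonzero vector of $C_X^\perp$ supported in $z$. It follows that $r\ge|z|-1\ge d-1$.

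Now let $d\ge3$. The coordinates of $C_X|_J$ are distinct nonzero functionals, so its words have weight at most $2^{r-1}$. By item 2, its nonzero words have weight at least $2^D$. Hence $r\ge D+1$.

Finally, some stabilizer anticommutes with some $\sigma_j$. Stabilizers are bare, so by item 3 it lies outside $\mathcal N_{\le2^D-2}(S)$. This gives Eq. (1). ∎

*Proof of Corollary 2.* The projective order of a single-qubit Clifford gate divides 12. The gate $(\Gamma W)^{12}$ from Lemma 1 is therefore diagonal up to phase. Use this gate as $W$ in the construction above, and let $D$ be the least integer with $D\ge3$ and $2^D>\lambda_S$.

The proof of item 2 did not use the hypothesis on the logical level. It shows that the $X$-parts of a generating set of weight at most $\lambda_S$ avoid $J$. By (F1), $J$ is empty, so $W_0^{2^{D-1}}=I$. Hence $\overline U^{\,12\cdot2^{D-1}}$ is a scalar, and $2^{D-1}\le\max\{4,\lambda_S\}$. ∎

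## S2. Proofs of Theorem 2 and small-angle irreducibility

Write $G:=\sum_jG_j$. For a set $R$ of sites, let $G_R:=\sum_{j\in R}G_j$ and $U_R:=e^{-iG_R}$.

**Lemma 5 (From discrete to continuous symmetry).** *Suppose $U\Pi U^\dagger=\Pi$. If $\theta\lambda(\mathcal C)<\pi$ or $\theta\lambda^{\mathcal N}(\mathcal C)<\pi/2$, then $[G,\Pi]=0$.*

*Proof.* In the first case, $\mathcal C$ is the ground space of some $H=\sum_RH_R$ with $|R|\theta<\pi$ for every term. Shift $H$ so that $H\Pi=0$ and $H\ge\delta(I-\Pi)$ for some $\delta>0$. Define

$$\widetilde H_R:=\lim_{M\to\infty}\frac1M\sum_{k=0}^{M-1}U^kH_RU^{-k}.$$

This limit exists, is supported on $R$, and commutes with $U_R$. Since $U$ commutes with $\Pi$, the sum $\widetilde H=\sum_R\widetilde H_R$ still satisfies $\widetilde H\Pi=0$ and $\widetilde H\ge\delta(I-\Pi)$. Its ground space is $\mathcal C$.

The spectrum of $G_R$ lies in $(-\pi,\pi)$, where $x\mapsto e^{-ix}$ is injective. So $G_R$ is a polynomial in $U_R$, and it commutes with $\widetilde H_R$. Therefore $G$ commutes with $\widetilde H$, and hence with $\Pi$.

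In the second case, let $\mathcal A_R$ be the space of operators on $R$ that commute with $\Pi$. Let $\mathcal A$ be the algebra generated by the $\mathcal A_R$ with $|R|\le\lambda^{\mathcal N}(\mathcal C)$. Conjugation by $U$ preserves each $\mathcal A_R$.

On operators supported in $R$, this conjugation is $\exp(-i[G_R,\cdot\,])$. The map $[G_R,\cdot\,]$ is diagonalizable, with spectrum in $[-2|R|\theta,2|R|\theta]\subset(-\pi,\pi)$. It is thus a polynomial in the conjugation map, and it preserves $\mathcal A_R$. By the Leibniz rule, $[G,\mathcal A]\subseteq\mathcal A$.

Since $\Pi\in\mathcal A$, the operator $[G,\Pi]$ lies in $\mathcal A$ and commutes with $\Pi$. But $[G,\Pi]$ is block off-diagonal with respect to $\Pi$, so it vanishes. ∎

*Proof of Theorem 2.* Suppose one of the bounds in Eq. (2) fails. By Lemma 5,

$$\overline U\otimes U_{\mathcal F}=V^\dagger UV=e^{-iV^\dagger GV}.$$

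The definition of $\eta$ gives a Hermitian $B$ with $\|V^\dagger GV-I\otimes B\|\le n\theta\eta$. Duhamel's formula then gives

$$\|\overline U\otimes U_{\mathcal F}-I\otimes e^{-iB}\|\le n\theta\eta.$$

Multiply by $I\otimes U_{\mathcal F}^\dagger$ and take the expectation in a unit vector of $\mathcal F$. This yields $\|\overline U-zI\|\le n\theta\eta$ for some $z\in\mathbb C$, contrary to hypothesis. ∎

*Proof of Theorem 3.* Change local bases so that each $\sigma_j$ is $\pm Z_j$, and use the notation of Sec. S1 B. Here $\Gamma=I$, $K_0=K$ and $t_j=\pm\theta/\pi$. Let $J$ be the union of the classes with $\tau_v\ne0$.

Since $W\Pi W^\dagger=\Pi$, we have $\Delta_b\phi(x)\in\mathbb Z$ for $b\in C_X$ and $x\in K$. By Eq. (S1), for every $g\in K$ both functions

$$\sum_{v\subseteq b}\tau_v(-1)^{x_{j_v}}\qquad\text{and}\qquad2\sum_{v\subseteq b*g}\tau_v(-1)^{x_{j_v}}$$

are integer valued on $K$. Distinct classes give distinct characters of $K$, which are linearly independent.

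If $b$ meets $J$, the first function is nonzero somewhere. Then $|b\cap J|\,\theta/\pi\ge1$, which is item 2.

If $g$ meets $J$ in a class $v$, use (F1) to choose $b\supseteq v$. The second function is nonzero somewhere, so $2|g|\theta/\pi\ge1$. Thus normalizer elements of weight below $\pi/(2\theta)$ commute with every $Z_j$ with $j\in J$, and so do their products. This is item 3.

If item 1 failed, every logical Pauli would have a representative whose $X$-part avoids $J$, as in Sec. S1 C. These representatives commute with the gate $W_0$ of Eq. (S3). Then $\overline U$ would commute with all logical Paulis and be a scalar. ∎

## S3. Proof of Theorem 4

The proof has three steps. We define the checks and show that they conserve a set of local constraints. We then bound the gap where all the constraints hold, which also identifies the ground space. Finally, we obtain the distance and the gate from the toric code.

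### A. The checks

Let $N=2^D$. Take an $\ell\times\ell$ square lattice on the torus, with edges oriented rightward and upward. Let $\partial_{pe}$ and $\partial_{ef}$ be the signed vertex–edge and edge–face incidence numbers, so that $\sum_e\partial_{pe}\partial_{ef}=0$. Each vertex has two incident edges of each sign.

Each edge $e$ holds two $D$-bit integers $u_e$ and $u_e'$, with bits $u_{e,i}$ and $u'_{e,i}$ for $0\le i<D$. Put

$$a_{e,i}:=u_{e,i}+u'_{e,i}\in\{0,1,2\},\qquad v_e:=u_e+u_e'\bmod N.$$

Each vertex $p$ holds *carries* $c_{p,1},\dots,c_{p,D}\in\{-4,\dots,3\}$, stored in three qubits each. We set $c_{p,0}:=0$. The total number of qubits is $4D\ell^2+3D\ell^2=7D\ell^2$. Define the *residuals*

$$r_{p,i}:=\sum_e\partial_{pe}a_{e,i}+c_{p,i}-2c_{p,i+1},\qquad0\le i<D.$$

There are three kinds of checks for each $0\le i<D$.

*Vertex checks.* The check $(p,i)$ projects onto $r_{p,i}\ne0$. It acts on at most $8+6=14$ qubits.

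*Edge checks.* For $i\le D-2$, the check $(e,i)$ acts on the four bits of $e$ in positions $i$ and $i+1$, and on $c_{p,i+1}$ at both endpoints $p$ of $e$. Call two configurations of these ten qubits equivalent if they agree on

$$a_{e,i}+2a_{e,i+1}\qquad\text{and on}\qquad\partial_{pe}a_{e,i}-2c_{p,i+1}\ \text{ for both endpoints}. \tag{S5}$$

For $i=D-1$, use only the two top bits, the two carries $c_{p,D}$, and the second condition. Let $E_{e,i}$ be the projector that averages amplitudes over each equivalence class. The check is $I-E_{e,i}$.

*Face checks.* The check $h_{f,i}$ acts on the four bits $u_{e,i}$ around the face $f$. Let $\alpha$ be the string with $\alpha_e=0$ where $\partial_{ef}=1$ and $\alpha_e=1$ where $\partial_{ef}=-1$. Let $\bar\alpha$ be its complement. Then $h_{f,i}$ projects onto $(|\alpha\rangle-|\bar\alpha\rangle)/\sqrt2$.

An edge qubit lies in at most two checks of each kind. A carry qubit lies in at most two vertex checks and four edge checks. At site $(p,i)$ of an $\ell\times\ell\times D$ lattice, place $c_{p,i+1}$ and the position-$i$ bits of the two edges leaving $p$. Every check is then contained in a unit cube. This proves the weight, degree and locality claims.

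All checks commute with the residuals. For an edge check, the second quantity in Eq. (S5) fixes $r_{p,i}$. The two quantities together fix $\partial_{pe}a_{e,i+1}+c_{p,i+1}$, and hence $r_{p,i+1}$. For a face check, the move $\alpha\to\bar\alpha$ adds $\partial_{ef}$ to $a_{e,i}$, which changes no residual.

Let $H$ be the sum of all checks. In any sector with a nonzero residual, $H\ge I$. It remains to study the *valid sector*, where all residuals vanish. Summing the residuals with weights $2^k$ shows that validity is equivalent to

$$c_{p,i}=2^{-i}\sum_e\partial_{pe}\sum_{k<i}2^ka_{e,k},\qquad1\le i\le D. \tag{S6}$$

The right-hand sides are all integers exactly when $\sum_e\partial_{pe}v_e\equiv0\pmod N$ at every vertex, that is, when $v$ is a cycle modulo $N$. Their absolute values are at most $2^{-i}\cdot4(2^i-1)<4$, so they fit in the carry registers.

Valid configurations thus correspond bijectively to pairs $(v,u)$, where $v$ is a cycle and $u=(u_e)_e$ is arbitrary. We use these coordinates below.

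### B. Ground space and spectral gap

Let $P_e$ be the projector that averages over $u_e$, with $v$ and the other components of $u$ fixed. Let $\Theta_f$ be the shift $v_e\mapsto v_e+\partial_{ef}$ at fixed $u$, and let $P_f$ project onto $\Theta_f=1$. All the $P_e$ and $P_f$ commute.

**Lemma 6 (Edge gap).** *In the valid sector, $\sum_{i=0}^{D-1}(I-E_{e,i})\ge\frac1{30}(I-P_e)$.*

*Proof.* The operators involved preserve $v$ and the data on all other edges. Fix these and drop the index $e$. States are then functions of the bits $u_0,\dots,u_{D-1}$.

First we identify $E_i$ for $i\le D-2$. Any change of the four edge bits that preserves $a_i+2a_{i+1}$ preserves $v$. By Eq. (S6), it extends uniquely to a move within an equivalence class. At fixed $v$ and fixed lower bits, preserving $a_i+2a_{i+1}$ means preserving the carry out of position $i+1$ in the sum $u+u'$. That carry equals one exactly when

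$$u\bmod2^{i+2}>v\bmod2^{i+2}.$$

This is a threshold condition on $y=u_i+2u_{i+1}\in\{0,1,2,3\}$. So $E_i$ cuts $\{0,1,2,3\}$ into at most two intervals and averages over each. The cut depends only on $v$ and the lower bits. For $i=D-1$, the operator $E_{D-1}$ simply averages over $u_{D-1}$.

Let $F_i$ average over $u_i,\dots,u_{D-1}$, so that $F_0=P_e$ and $F_D=I$. The operators $Q_i:=F_{i+1}-F_i$, for $0\le i<D$, are mutually orthogonal projectors that sum to $I-P_e$. Put $Q_D:=0$.

The range of $Q_i$ consists of the products of $(-1)^{u_i}$ with a function of the lower bits. As a function of $y$, $(-1)^{u_i}$ is the vector $\chi=(1,-1,1,-1)$. If the cut is trivial or has parts of sizes two and two, then $E_i\chi=0$. Otherwise,

$$\|E_i\chi\|^2=1+\tfrac13=\tfrac13\|\chi\|^2.$$

Hence $\|Q_iE_i\|^2\le1/3$.

For $i\le D-2$, the operator $E_i$ commutes with $F_{i+2}$ and satisfies $E_iF_i=F_i$. Since $Q_iF_{i+2}=Q_i$ and $Q_iF_i=0$,

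$$Q_iE_i=Q_iE_i(F_{i+2}-F_i)=Q_iE_i(Q_i+Q_{i+1}).$$

For $i=D-1$, we have $Q_iE_i=0$. In all cases, every state $\psi$ satisfies

$$\|Q_i\psi\|\le\|(I-E_i)\psi\|+\tfrac1{\sqrt3}\left(\|Q_i\psi\|^2+\|Q_{i+1}\psi\|^2\right)^{1/2}.$$

Taking the Euclidean norm over $i$ gives

$$\|(I-P_e)\psi\|\le\Big(\sum_i\|(I-E_i)\psi\|^2\Big)^{1/2}+\sqrt{\tfrac23}\,\|(I-P_e)\psi\|.$$

The lemma follows because $(1-\sqrt{2/3})^2>1/30$. ∎

**Lemma 7 (Face gap).** *In the valid sector,*

$$\sum_{i=0}^{D-1}h_{f,i}+\sum_{e\in f}(I-P_e)\ge\tfrac1{16}(I-P_f).$$

*Proof.* The move $\alpha\to\bar\alpha$ leaves $u'$ fixed, so it adds $2^i\partial_{ef}$ to $v_e$. In the coordinates $(v,u)$,

$$h_{f,i}=\tfrac12\left(|\alpha\rangle\langle\alpha|+|\bar\alpha\rangle\langle\bar\alpha|-|\bar\alpha\rangle\langle\alpha|\,\Theta_f^{2^i}-|\alpha\rangle\langle\bar\alpha|\,\Theta_f^{-2^i}\right). \tag{S7}$$

Every operator in the lemma commutes with $\Theta_f$, so we may restrict to an eigenspace $\Theta_f=\omega$, where $\omega^N=1$. For $\omega=1$ there is nothing to prove.

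Otherwise, $\omega^{2^i}=-1$ for some $0\le i<D$. For this $i$, Eq. (S7) becomes the projector onto $|\beta\rangle=(|\alpha\rangle+|\bar\alpha\rangle)/\sqrt2$. On the same four bits, let $|\xi\rangle=|+\rangle^{\otimes4}$. Then

$$\sum_{e\in f}(I-P_e)\ge I-\prod_{e\in f}P_e\ge I-|\xi\rangle\langle\xi|.$$

Since $|\langle\beta|\xi\rangle|^2=1/8$, the operator $|\beta\rangle\langle\beta|-|\xi\rangle\langle\xi|$ has nonzero eigenvalues $\pm\sqrt{7/8}$. Dropping the other face checks, the left side of the lemma is at least $1-\sqrt{7/8}>1/16$. ∎

Put $A:=\sum_e(I-P_e)$ and $h:=\sum_{f,i}h_{f,i}$. Each edge lies in two faces, so Lemma 7 gives $2A+h\ge\frac1{16}\sum_f(I-P_f)$. Together with Lemma 6, this gives, in the valid sector,

$$H\ge\frac A{30}+h\ge\frac A{60}+\frac{2A+h}{120}\ge\frac1{1920}\Big[\sum_e(I-P_e)+\sum_f(I-P_f)\Big]. \tag{S8}$$

The bracket is a sum of commuting projectors. Its kernel consists of the states that are independent of $u$ and invariant under every $\Theta_f$. These states are annihilated by all the edge checks and, by Eq. (S7), by all the face checks.

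So this kernel is exactly the common kernel of the checks, and the gap is at least $1/1920$. A basis is

$$|\overline{m_1,m_2}\rangle\propto\sum_{v:\,[v]=(m_1,m_2)}\ \sum_u|v,u\rangle,\qquad(m_1,m_2)\in\mathbb Z_N^2, \tag{S9}$$

where $[v]$ is the homology class of $v$. The binary digits of $m_1$ and $m_2$ are the $2D$ logical qubits.

### C. Distance and transversal gate

The states in Eq. (S9) arise from the $\mathbb Z_N$ toric code, which has distance $\ell$ [17], in two steps. First apply the isometry

$$|v_e\rangle\mapsto N^{-1/2}\sum_{u_e}|u_e\rangle\,|v_e-u_e\bmod N\rangle$$

on each edge, and append blank carry registers. Then, at each vertex, add the binary encoding of Eq. (S6) bitwise into the carry registers, controlled on the four incident edges. Values that are not integers may be assigned arbitrarily. These vertex gates commute with one another.

A single qubit touches at most two vertex gates, which together involve at most seven edges. An operator on $q$ qubits therefore pulls back to an operator on at most $7q$ qudits of the toric code. If $7q<\ell$, its compression to the codespace is a scalar. The code is thus exact, with distance at least $\ell/7$.

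Finally, let $\Sigma$ be the $\ell$ horizontal edges that cross one vertical cut, so that $m_1=\sum_{e\in\Sigma}v_e\bmod N$. For each $e\in\Sigma$ and each $i$, apply $T_{D-i}$ to both $u_{e,i}$ and $u'_{e,i}$. This multiplies a basis configuration by

$$\exp\Big(\frac{2\pi i}N\sum_{e\in\Sigma}(u_e+u_e')\Big)=e^{2\pi im_1/N}.$$

The gate preserves the code and acts on the digits of $m_1$ as $T_D\otimes T_{D-1}\otimes\cdots\otimes T_1$. It has order $2^D$ and lies in $\mathsf C_D$. For $D\ge2$, conjugating the first logical $X$ by it gives $XT_{D-1}^{-1}$ up to phase, so it is genuinely level $D$. This completes the proof of Theorem 4. ∎
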